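\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{subsection}
\numberwithin{theorem}{subsection}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bF}{{\mathbb F}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frk}{{\mathfrak k}}
\newcommand{\frh}{{\mathfrak h}}
\newcommand{\fre}{{\mathfrak e}}
\newcommand{\frt}{{\mathfrak t}}
\newcommand{\frn}{{\mathfrak n}}
\newcommand{\frmm}{{\mathfrak m}}
\providecommand{\alg}[1]{\text{alg}\left\langle #1\right\rangle}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\frsl}{{\mathfrak{sl}}}
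\DeclareMathOperator{\frosp}{{\mathfrak{osp}}}

\begin{document}

\title{Special gradings on Lie algebras and superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A grading is special if its neutral component is trivial. Over an algebraically closed field of characteristic $0$, an abelian group is shown to give a special grading on some simple Lie algebra if and only if it does not embed in $\bQ/\bZ$. In particular, there are simple $\bZ$-graded Lie algebras with finite-dimensional homogeneous components and trivial component of degree $0$. For special $\bZ$-gradings, Kreknin's solvability theorem is shown to hold with a linear bound for finite support and with a polynomial bound for finite depth, while an exponential bound is unavoidable for brackets of bounded degree.
\end{abstract}

\maketitle

\section{Introduction}\label{se:Introduction}

This paper determines the abelian groups that can grade a simple Lie algebra with trivial neutral component, and measures how much solvability such a grading forces when the group is cyclic.

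Let $\frg=\oplus_{g\in G}\frg_g$ be a Lie algebra or superalgebra, of any dimension, graded over an abelian group $G$. Following Hesselink \cite{Hesselink}, the grading is called \emph{special} if $\frg_0=0$. For $G=\bZ$ write $\frg_-=\oplus_{i<0}\frg_i$ and $\frg_+=\oplus_{i>0}\frg_i$, and say that $\frg$ has \emph{depth at most $j$} if $\frg_i=0$ for $i<-j$. The derived series is $\frg^{(0)}=\frg$, $\frg^{(k+1)}=[\frg^{(k)},\frg^{(k)}]$.

\smallskip

Special gradings are the most rigid of the fine gradings. Among those found by Draper, Elduque and Mart\'{\i}n-Gonz\'alez \cite{DEM} on the exceptional simple Lie superalgebras, the gradings over $\bZ_4\times\bZ_2^3$ on $F(4)$, over $\bZ_4\times\bZ_2^2$ on $D(2,1;\alpha)$, and over $\bZ_4^2$ on $\frosp(4,2)$ are special. None of these groups is cyclic, and this is forced by a theorem of Kreknin \cite{Kreknin}: a special grading over $\bZ_n$ implies solvability, with derived length at most $2^n-2$. Earlier results of this kind are due to Borel and Mostow \cite{BorelMostow}, Jacobson \cite{Jacobson} and Higman \cite{Higman}. Shalev \cite{Shalev} replaced $n$ by the number of nonzero homogeneous components, again with an exponential bound (see also \cite{Moens}). The true order of magnitude is an old question, which appears already in \cite{RT}.

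For $G=\bZ$, Mathieu proved that a nonzero perfect Lie algebra with a special grading and finite-dimensional components is not finitely generated \cite[Lemma 22]{MathieuJA}. Simple algebras of this kind do not occur in his classification for finite growth \cite{Mathieu92}. Without a growth condition they belong to the class $\mathcal V$ of \cite{AM}, where they are allowed for, but we have not found an example in the literature.

\smallskip

The paper is organized as follows. Section~\ref{se:finite} contains two elementary lemmas and treats finite support. This is used in Section~\ref{se:depth} to deal with finite depth, and the result is applied to finite cyclic groups in Section~\ref{se:cyclic}. Section~\ref{se:construction} gives a method of enlarging a Lie algebra with a special $\bZ$-grading while prescribing some of the new brackets. It yields an exponential lower bound in Section~\ref{se:bounded} and simple Lie algebras in Section~\ref{se:simple}.

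\smallskip

It turns out that the subgroups of $\bQ/\bZ$ are the only abelian groups that give no special grading on a simple Lie algebra (Theorem~\ref{th:groups}). In fact, every nonzero Lie algebra with a special $\bZ$-grading and finite-dimensional components agrees, in any prescribed finite range of degrees, with a simple one (Theorem~\ref{th:simple}). On the quantitative side, special $\bZ$-gradings show three different behaviours:
\begin{itemize}
\item If there are $d$ nonzero components, then $\frg^{(d)}=0$ (Proposition~\ref{pr:finite}).
\item If the depth is at most $j$, then $\frg^{(j^4)}\subseteq\frg_+$, with no restriction on $\frg_+$ (Theorem~\ref{th:depth}).
\item If only brackets of degree between $-D$ and $D$ are kept, the derived series always reaches $0$, but the number of steps needed is exponential in $D$ (Theorem~\ref{th:bounded}).
\end{itemize}
The second statement implies that, for a special $\bZ_n$-grading, a term of the derived series of polynomial index lies in the subalgebra generated by the $\frg_i$ with $0<i<n/2$ (Theorem~\ref{th:half}).

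We do not settle whether Kreknin's theorem for $\bZ_n$ holds with a polynomial bound. The third statement shows that the natural extension of his theorem to $\bZ$, which his argument proves, has no such bound (Remark~\ref{re:barrier}).

The ground field $\bF$ is arbitrary unless otherwise stated. Of the axioms of a Lie superalgebra, only super anticommutativity and the Jacobi identity are used, so all the upper bounds apply to Lie algebras in any characteristic. Homogeneous elements and graded subspaces are understood to be so for the parity too, and $\alg{S}$ denotes the subalgebra generated by $S$.

\bigskip

\section{Special gradings with finite support}\label{se:finite}

In this section $\frg$ is a Lie superalgebra with a special $\bZ$-grading.

\subsection{}\label{ss:monomials} A \emph{monomial} in a graded subalgebra $\frk$ is an operator $\ad_{x_1}\dotsm\ad_{x_r}$, with $r\geq 1$ and homogeneous $x_1,\ldots,x_r\in\frk$. Its \emph{length} is $r$ and its \emph{degree} is the sum of the degrees of the $x_i$'s. A factor is \emph{positive} or \emph{negative} according to its degree.

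\begin{lemma}\label{le:straight}
Up to sign, and modulo shorter monomials in $\frk$ of the same degree, the factors of a monomial in $\frk$ can be permuted arbitrarily. Hence any monomial in $\frk$ is a linear combination of monomials of the same degree with all the positive factors on the left, and also of monomials of the same degree with all the positive factors on the right.
\end{lemma}
\begin{proof}
Use $\ad_x\ad_y=\pm\ad_y\ad_x+\ad_{[x,y]}$ and induction on the length.
\end{proof}

The next lemma is a version of \cite[Lemma 18]{MathieuInv}.

\begin{lemma}\label{le:generation}
For $m\geq 0$, the subalgebra $\frg\langle m\rangle$ generated by all the $\frg_i$ with $i\leq m$ is $\frg_-\oplus\alg{\frg_1,\ldots,\frg_m}$.
\end{lemma}
\begin{proof}
Let $P=\alg{\frg_1,\ldots,\frg_m}$ and $N=\frg_-\oplus P$. For $1\leq a\leq m$ we have $[\frg_a,\frg_-]\subseteq\oplus_{i<a}\frg_i\subseteq N$, so $[\frg_a,N]\subseteq N$. Thus $[P,N]\subseteq N$. As $\frg_-$ is a subalgebra, so is $N$.
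\end{proof}

\smallskip

\subsection{}\label{ss:finite} The count below is the one used by Dlab and Ringel \cite{DlabRingel} to bound the Loewy length of a quasi-hereditary algebra.

\begin{proposition}\label{pr:finite}
If $\frg$ has $d$ nonzero homogeneous components, then any product of $2^d$ elements of $\frg$ is zero. In particular $\frg^{(d)}=0$.
\end{proposition}
\begin{proof}
Let $s_1>\dotsm>s_d$ be the degrees of the nonzero components. A \emph{walk} is a sequence of homogeneous elements, its \emph{points}, each of which is obtained from the previous one by applying a monomial. We claim that a walk with at least $2^r$ points, all of degree in $\{s_1,\ldots,s_r\}$, ends in $0$. The case $r=d$ gives the result.

By Lemma~\ref{le:straight}, a monomial of degree $0$ is a linear combination of products $w'w''$, where $w''$ is a monomial of positive degree and $w'$ a monomial of negative degree. (Both are present because $\frg_0=0$.) Such a product annihilates $\frg_{s_1}$, which proves the claim for $r=1$.

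Let $r>1$. If two consecutive points have degree $s_r$, the monomial between them has degree $0$. Expand it as above and insert, in each term, the point given by $w''$. This point is either zero or has degree in $\{s_1,\ldots,s_{r-1}\}$. By linearity, we may thus assume that no two consecutive points have degree $s_r$. Then at least $2^{r-1}$ points have degree in $\{s_1,\ldots,s_{r-1}\}$. They form a walk, which ends in $0$ by induction, and hence so does the original walk.
\end{proof}

The same proof works for any totally ordered, and hence for any torsion-free, abelian group.

\smallskip

\subsection{}\label{ss:example} The following example shows that the bounds in Proposition~\ref{pr:finite} and in Theorem~\ref{th:depth} cannot be better than polynomial. Assume here that the characteristic is not $2$, and let $W(j)$ be the Lie superalgebra of derivations of the Grassmann algebra $\Lambda(\xi_1,\ldots,\xi_j)$ (see \cite{KacSuper}), graded by $\deg(\xi_i)=i$. Consider the subalgebra
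\[
\frt=\bigoplus_{i=1}^j\Lambda(\xi_{i+1},\ldots,\xi_j)\,\partial_i .
\]
The coefficient of $\partial_i$ in a homogeneous element has degree $0$ or greater than $i$. So the grading on $\frt$ is special. Its depth is $j$ and it has at most $j(j+3)/2$ nonzero components.

For $1\leq i\leq j-k$ put $e_{k,i}=\xi_{i+1}\dotsm\xi_{j-k}\,\partial_i$. Then $e_{k,j-k}=\partial_{j-k}$, and $[e_{k,j-k},e_{k,i}]=\pm e_{k+1,i}$ for $i<j-k$. By induction $e_{k,i}\in\frt^{(k)}$, so $\partial_1\in\frt^{(j-1)}$ and $\frt^{(j-1)}\not\subseteq\frt_+$. The Grassmann envelope of $\frt$ is a Lie algebra with the same properties.

\bigskip

\section{Special gradings of finite depth}\label{se:depth}

Let $\frg$ be a Lie superalgebra with a special $\bZ$-grading of depth at most $j$, $j\geq 1$, and put $C=2j(j-1)$. The plan is to show that each block of polynomially many steps of the derived series removes one more negative degree from the ideals involved.

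\subsection{}\label{ss:saturated} Let $\frk$ be a graded subalgebra and $1\leq a\leq j$. An element $s$ will be called \emph{$a$-saturated in $\frk$} if it has negative degree and
\[
s=\ad_{y_1}\dotsm\ad_{y_k}(x),
\]
with homogeneous $x\in\frk$ and $y_1,\ldots,y_k\in\frk_{-a}$, and with $ka>C$.

\begin{lemma}\label{le:missing}
The ideal of $\frg$ generated by an $a$-saturated element has trivial component of degree $-a$.
\end{lemma}
\begin{proof}
Let $s$ be as above. By Lemma~\ref{le:straight}, this component is spanned by elements $w(s)$, where $w=\ad_{g_1}\dotsm\ad_{g_r}$ has its positive factors on the left. We allow $r=0$, that is, $w=1$. Assume that $0\ne w(s)\in\frg_{-a}$.

The negative factors take $s$ from a degree at most $-1$ to a degree at least $-j$, and the positive factors take the result up to $-a\leq -1$. So there are at most $j-1$ factors of each sign, and the positive degrees sum to at most $j-1$. Therefore
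\begin{equation}\label{eq:capacity}
\sum_{i=1}^r\bigl(\deg(g_i)+j\bigr)\leq (j-1)(j+1)+(j-1)^2=C.
\end{equation}

Let $w'$ be a homogeneous operator, and let $y\in\frg_{-a}$ and $x'$ be homogeneous elements, such that $w'\ad_y(x')$ has degree $-a$. Then $w'(x')\in\frg_0=0$, so $w'\ad_y(x')=[w',\ad_y](x')$, where the bracket is the supercommutator. Applying this $k$ times gives
\[
w(s)=\bigl[\ldots[[w,\ad_{y_1}],\ad_{y_2}],\ldots,\ad_{y_k}\bigr](x).
\]
If $r=0$ this is zero. Otherwise, by the Leibniz rule, the operator on the right is a sum of terms $\pm\ad_{g_1'}\dotsm\ad_{g_r'}$, where $g_i'$ is obtained by bracketing $g_i$ with $k_i$ of the $y$'s, and $k_1+\dotsm+k_r=k$. In a nonzero term $\deg(g_i)-k_ia\geq -j$ for every $i$. Then \eqref{eq:capacity} gives $ka\leq C$, a contradiction.
\end{proof}

\begin{lemma}\label{le:saturated}
Let $\frk$ be a graded subalgebra with at most $d$ nonzero components of negative degree, and let $t=d(C+1)$. Then any element of $(\frk^{(t)})_-$ is a linear combination of elements each of which is $a$-saturated in $\frk$ for some $a$.
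\end{lemma}
\begin{proof}
Let $J$ be the ideal of $\frk$ generated by the $\frk_i$ with $i>dC$. The quotient $\frk/J$ has at most $d+dC$ nonzero components, so $\frk^{(t)}\subseteq J$ by Proposition~\ref{pr:finite}. Putting the positive factors on the right, we see that $J_-$ is spanned by elements $w(x)$ of negative degree, with $x\in\frk_i$, $i>dC$, and $w$ a monomial in $\frk_-$. Such a monomial has degree less than $-dC$.

The factors of $w$ have at most $d$ different degrees. Hence for some $a$ the number $k$ of factors of degree $-a$ satisfies $ka>C$. Move these factors to the left. This turns $w(x)$ into an $a$-saturated element, modulo terms $w'(x)$ with $w'$ a shorter monomial in $\frk_-$ of the same degree. Induction on the length finishes the proof.
\end{proof}

\smallskip

\subsection{}\label{ss:ideals} For $S\subseteq\{1,\ldots,j\}$, let $M_S$ be the sum of all the graded ideals $I$ of $\frg$ such that $I_{-a}=0$ for every $a\in\{1,\ldots,j\}\setminus S$. It is the largest ideal with this property, so
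\begin{equation}\label{eq:intersection}
M_S\cap M_{S'}\subseteq M_{S\cap S'}.
\end{equation}
For $0\leq d\leq j$ consider the subalgebra
\[
N_d=\frg_++\sum_{\lvert S\rvert=d}M_S .
\]
Then $\frg_+=N_0\subseteq N_1\subseteq\dotsm\subseteq N_j=\frg$.

\begin{lemma}\label{le:step}
For $1\leq d\leq j$ and $t=d(C+1)$, we have $N_d^{(t)}\subseteq N_{d-1}$.
\end{lemma}
\begin{proof}
Define $\delta_0(x)=x$, and let $\delta_{k+1}$ be the bracket of two copies of $\delta_k$ in disjoint variables. Then $N_d^{(t)}$ is spanned by the values of the multilinear polynomial $\delta_t$ on arguments each of which lies in $\frg_+$ or in some $M_S$ with $\lvert S\rvert=d$.

If two different sets $S$ and $S'$ occur, the value lies in $M_S\cap M_{S'}$, which is contained in $N_{d-1}$ by \eqref{eq:intersection}.

Otherwise the value lies in $\frk^{(t)}$ for a subalgebra $\frk=\frg_++M_S$. Here $\frk_-=(M_S)_-$ has at most $d$ nonzero components. By Lemma~\ref{le:saturated}, it is enough to check that any nonzero element $s$ which is $a$-saturated in $\frk$ belongs to $N_{d-1}$. The factor $y_1$ of $s$ is a nonzero element of $(M_S)_{-a}$, so $a\in S$ and $s\in M_S$. By Lemma~\ref{le:missing}, the ideal generated by $s$ is contained in $M_{S\setminus\{a\}}\subseteq N_{d-1}$.
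\end{proof}

Since
\[
\sum_{d=1}^jd(C+1)=\frac{j(j+1)(2j^2-2j+1)}{2}=j^4-\frac{j^2-j}{2}\leq j^4,
\]
we obtain:

\begin{theorem}\label{th:depth}
Let $\frg$ be a Lie superalgebra with a special $\bZ$-grading of depth at most $j$. Then $\frg^{(j^4)}\subseteq\frg_+$.
\end{theorem}

In particular, if $\frg_+$ contains no nonzero ideal of $\frg$, then $\frg$ is solvable of derived length at most $j^4$. By \textbf{\ref{ss:example}}, the number $j^4$ in the theorem cannot be replaced by $j-1$.

\bigskip

\section{Special gradings over finite cyclic groups}\label{se:cyclic}

Now let $\frg$ have a special grading over $\bZ_n$, $n\geq 2$. For $i\in\bZ$ we write $\frg_i$ for the component of the class of $i$, and we put $\cG_m(\frg)=\alg{\frg_1,\ldots,\frg_m}$. The loop superalgebra $\hat\frg=\oplus_{i\in\bZ}\frg_iz^i$ has a special $\bZ$-grading.

\subsection{}\label{ss:half} The loop superalgebra does not have finite depth, but it has a suitable subquotient which does.

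\begin{theorem}\label{th:half}
Let $j=\lfloor n/2\rfloor$ and $m=n-j-1$. Then $\frg^{(j^5)}\subseteq\cG_m(\frg)$.
\end{theorem}
\begin{proof}
Let $\frh=\hat\frg\langle m\rangle$. The generating subspace $\oplus_{i\leq m}\hat\frg_i$ is stable under multiplication by $z^{-n}$, so $z^{-n}\frh$ is an ideal of $\frh$. Consider
\[
\fre=\frh/z^{-n}\frh,\qquad \fre_i=\frh_i/z^{-n}\frh_{i+n}.
\]
If $i<-j$ then $i+n\leq m$, so $\fre_i=0$. Thus $\fre$ has a special $\bZ$-grading of depth at most $j$.

Let $Q_k\subseteq\fre_-$ be the image of $\oplus_{i<0}(\frg^{(k)})_iz^i$. Then $Q_{k+1}\subseteq Q_k$, and we claim that
\begin{equation}\label{eq:Qk}
Q_{k+1}\subseteq[Q_k,Q_k]+[Q_k,\fre_+].
\end{equation}
Let $-j\leq i\leq-1$. The integers from $-j$ to $m$ represent all the classes modulo $n$. So $(\frg^{(k+1)})_i$ is spanned by brackets $[x,y]$ with $x\in(\frg^{(k)})_a$, $y\in(\frg^{(k)})_b$, $-j\leq a,b\leq m$ and $a+b\equiv i\pmod n$. Since $i-n<-2j$ and $i+2n>2m$, either $a+b=i+n$ or $a+b=i$. In the first case $[x,y]z^i=z^{-n}[xz^a,yz^b]$ has trivial image in $\fre$. In the second case $[x,y]z^i=[xz^a,yz^b]$, and at least one of $a$ and $b$ is negative. This proves \eqref{eq:Qk}.

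Suppose that $Q_k$ is contained in a graded ideal $I$ of $\fre$. By \eqref{eq:Qk} and induction on $r$,
\[
Q_{k+r}\subseteq[I,I]+\bigoplus_{i\geq r-j}\fre_i .
\]
For $r=j$ this gives $Q_{k+j}\subseteq[I,I]$. Hence $Q_{jr}\subseteq\fre^{(r)}$ for all $r$, and Theorem~\ref{th:depth} shows that $Q_{j^5}=0$.

Therefore $(\frg^{(j^5)})_iz^{i+n}\subseteq\frh_{i+n}$ for $-j\leq i\leq-1$. As $i+n>0$, Lemma~\ref{le:generation} gives $\frh_{i+n}\subseteq\cG_m(\frg)z^{i+n}$. The components $\frg_i$ with $0\leq i\leq m$ lie in $\cG_m(\frg)$ by definition.
\end{proof}

\smallskip

\subsection{}\label{ss:doubling} Theorem~\ref{th:half} replaces the first half of Kreknin's induction. The other half can be carried out with his argument.

\begin{corollary}\label{co:cyclic}
With $j$ and $m$ as above, $\frg$ is solvable of derived length less than $2^m(j^5+1)$. If $\frg_i=0$ for $n/4<i\leq n/2$, the derived length is at most $j^5+\log_2n$.
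\end{corollary}
\begin{proof}
Let $1\leq l<n$ and suppose that $\frg^{(f)}\subseteq\cG_l(\frg)$ for every $\frg$ with a special $\bZ_n$-grading. Put $\frk=\cG_l(\frg)$ and $\frmm=[\frk,\frk]$. Then $\frmm_l=\sum_{a=1}^l[\frg_a,\frk_{l-a}]$. The term $a=l$ is zero and the others lie in $\cG_{l-1}(\frg)$. Hence
\[
\frg^{(2f+1)}\subseteq\frmm^{(f)}\subseteq\cG_l(\frmm)\subseteq\cG_{l-1}(\frg).
\]
Start with $l=m$ and $f=j^5$, and note that $\cG_0(\frg)=0$. This gives the first assertion. Under the extra hypothesis, $\cG_m(\frg)=\oplus_{1\leq i\leq n/4}\frg_i$ is positively graded over $\bZ$, so its derived length is at most $\log_2n$.
\end{proof}

\bigskip

\section{A construction of special gradings}\label{se:construction}

From now on the constructions involve only Lie algebras. Let $\frk$ be a Lie algebra with a special $\bZ$-grading, so that $\frk=\frk_-\oplus\frk_+$. The point of this section is that the tensor product of a lowest weight and a highest weight induced module is then free.

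\subsection{}\label{ss:pairing} Let $s\geq 1$. Take a graded $\frk_-$-module $V'$ concentrated in degrees at least $s$, a graded $\frk_+$-module $W'$ concentrated in degrees at most $-s$, and \emph{any} linear map $\beta:V'\otimes W'\rightarrow\frk$ of degree $0$. Put
\[
V=\Ind_{\frk_-}^{\frk}V'=U(\frk_+)\otimes V',\qquad
W=\Ind_{\frk_+}^{\frk}W'=U(\frk_-)\otimes W'.
\]

\begin{lemma}\label{le:pairing}
The map $\beta$ extends to a degree $0$ homomorphism of $\frk$-modules $\pi:V\otimes W\rightarrow\frk$.
\end{lemma}
\begin{proof}
By the tensor identity, $V\otimes W$ is induced from the $\frk_-$-module $V'\otimes W$. As a $\frk_-$-module $W$ is free on $W'$, so by the tensor identity again $V'\otimes W$ is free on $V'\otimes W'$. Hence restriction gives isomorphisms
\[
\Hom_{\frk}(V\otimes W,\frk)\cong\Hom_{\frk_-}(V'\otimes W,\frk)\cong\Hom_{\bF}(V'\otimes W',\frk),
\]
and they preserve degrees.
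\end{proof}

Thus $W\oplus\frk\oplus V$ is a local Lie algebra in the sense of Kac \cite{KacGraded}. We recall the proof that it embeds in a Lie algebra, since our spaces may be infinite-dimensional.

\begin{proposition}\label{pr:extension}
There is a Lie algebra $\tilde\frk$ with a special $\bZ$-grading which contains $\frk$ as a graded subalgebra and $V$ and $W$ as graded $\frk$-submodules, and such that:
\begin{enumerate}
\item $[v,w]=\beta(v\otimes w)$ for $v\in V'$ and $w\in W'$.
\item $\tilde\frk_i=\frk_i$ for $\lvert i\rvert<s$.
\item If $\frk$, $V'$ and $W'$ have finite-dimensional components, so does $\tilde\frk$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\tilde\frk$ be generated by the space $W\oplus\frk\oplus V$, subject to the bracket of $\frk$, its action on $V$ and $W$, and the relations $[v,w]=\pi(v\otimes w)$. It is $\bZ$-graded, and it has a second grading in which $W$, $\frk$ and $V$ have degrees $-1$, $0$ and $1$.

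To see that $\frk\oplus V$ embeds in $\tilde\frk$, consider $T(V)\otimes U(\frk)$, with $T(V)$ the tensor algebra. Let $V$ act by left multiplication, and let $\frk$ act as on a tensor product of modules. Define the action of $w\in W$ recursively by
\[
w(1\otimes u)=0,\qquad w(vp)=v\,w(p)-\pi(v\otimes w)p,
\]
for $u\in U(\frk)$, $v\in V$ and $p\in T(V)\otimes U(\frk)$. The only relation to be checked is that the operator $R=[x,w]-x\cdot w$ is zero for $x\in\frk$. It annihilates $1\otimes U(\frk)$, and for $v\in V$
\[
[R,v]=-[x,\pi(v\otimes w)]+\pi(x\cdot v\otimes w)+\pi(v\otimes x\cdot w)=0.
\]
So $R=0$. Evaluating at $1\otimes 1$ shows that $\frk\oplus V$ acts faithfully. By symmetry $W$ embeds too.

Induction on the length of a bracket gives $[W,\alg{V}]\subseteq\frk+\alg{V}$, and similarly with $V$ and $W$ interchanged. Hence $\tilde\frk=\alg{W}\oplus\frk\oplus\alg{V}$. As $V$ lies in degrees at least $s$ and $W$ in degrees at most $-s$, all the assertions follow.
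\end{proof}

\bigskip

\section{Brackets of bounded degree}\label{se:bounded}

Fix $D\geq 1$. For a Lie algebra $\frg$ with a special $\bZ$-grading, put $\frg[D]=\oplus_{\lvert i\rvert\leq D}\frg_i$ and
\[
\cD_0=\frg[D],\qquad \cD_{k+1}=[\cD_k,\cD_k]\cap\frg[D].
\]
Let $\kappa(D)$ be the least $k$ such that $\cD_k=0$ for every such $\frg$. This is a nondecreasing function of $D$.

\subsection{}\label{ss:upper} That $\kappa(D)$ is finite is a quantitative form of the result of Mathieu quoted in the Introduction. The proof is Kreknin's doubling argument again.

\begin{lemma}\label{le:upper}
$\kappa(D)<2^D+D$.
\end{lemma}
\begin{proof}
For a graded subalgebra $\frmm$ put $\Delta(\frmm)=\alg{[\frmm,\frmm]\cap\frg[D]}$. Let $f_l=2^{D-l}-1$. We claim that $\Delta^{f_l}(\frmm)\subseteq\frmm\langle l\rangle$ for $0\leq l\leq D$ and every $\frmm$ generated by $\frmm[D]$. This is clear for $l=D$.

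Assume it for some $l\geq 1$, and let $\frn=\frmm\langle l\rangle$. By Lemma~\ref{le:generation},
\[
[\frn,\frn]=[\frn_-,\frn_-]+\sum_{a=1}^l[\frmm_a,\frn].
\]
Since $\frn_0=0$, the component of degree $l$ of $[\frn,\frn]$ lies in $\frmm\langle l-1\rangle$, and so do those of lower degree. Now $\frmm'=\Delta^{f_l+1}(\frmm)$ is contained in $[\frn,\frn]$, so
\[
\Delta^{2f_l+1}(\frmm)=\Delta^{f_l}(\frmm')\subseteq\frmm'\langle l\rangle\subseteq\frmm\langle l-1\rangle .
\]
This proves the claim. For $\frmm=\alg{\frg[D]}$ and $l=0$ it gives $\cD_{2^D-1}\subseteq\frg_-$. After $D$ more steps all the degrees are at most $-2^D<-D$.
\end{proof}

\smallskip

\subsection{}\label{ss:walks} For the lower bound we need modules in which one can move for an exponentially long time within a few degrees.

\begin{lemma}\label{le:walks}
For any $r\geq 1$ there are a finite-dimensional Lie algebra $\frh$ with a special $\bZ$-grading, a graded $\frh$-module $X$ with $X_i=0$ for $i<0$, and nonzero homogeneous elements $u_1,\ldots,u_N\in\frh$ and $v_0,\ldots,v_N\in X$, with $N=2^r-1$, such that
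\[
v_i=u_iv_{i-1},\qquad 0\leq\deg(v_i)\leq r,\qquad \deg(v_N)=0.
\]
\end{lemma}
\begin{proof}
Call such a sequence $v_0,\ldots,v_N$, with no condition on $N$ or on the last degree, a \emph{path} of length $N$ and height $r$. The zero algebra acting on $\bF$ has a path of length $0$ and height $0$.

Suppose that $\frh$ and a finite-dimensional module $X$ have a path of length $N$ and height $r$. Let $Y$ be $X$ with its degrees raised by $1$. The semidirect products $\frh'=\frh\ltimes Y^*$ and $\frh''=\frh\ltimes Y$, with $Y^*$ and $Y$ abelian, have special gradings. Let $\bF$ be the trivial $\frh$-module in degree $0$. Then $\frh'$ acts on $X'=Y\oplus\bF$, with $f\cdot y=f(y)$ and $f\cdot 1=0$ for $f\in Y^*$, and $\frh''$ acts on $X''=\bF\oplus Y$, with $y\cdot 1=y$ and $y\cdot Y=0$ for $y\in Y$.

The module $X'$ has a path of length $N+1$ and height $r+1$ which ends in $1$, and $X''$ has one which starts with $1$. Follow the first path in the first factor of $X'\otimes X''$, and then the second path in the second factor. This gives a path for $\frh'\times\frh''$ of length $2N+2$ and height $r+1$.

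By induction there are paths of length $2^{r+1}-2$ and height $r$ for all $r\geq 0$. The module $X'$ built from the one of height $r-1$ is the module required.
\end{proof}

\smallskip

\subsection{}\label{ss:lower} The idea now is to arrange that the elements $u_i$, which move us along the path, are themselves brackets of ends of paths.

\begin{theorem}\label{th:bounded}
For any $D\geq 4$,
\[
2^{\lfloor (D-1)/3\rfloor}<\kappa(D)<2^D+D.
\]
\end{theorem}
\begin{proof}
We may assume that $D=3r+1$. Take the data of Lemma~\ref{le:walks}. Let $\frh^\circ$, $X^\circ$, $u_i^\circ$, $v_i^\circ$ be a second copy with all the degrees changed in sign, and let $\frk=\frh\times\frh^\circ$, which acts on $X$ and on $X^\circ$ through its two factors. The set $B$ of all the $u_i$'s and $u_i^\circ$'s is contained in $\frk[r]$.

For $e\in B$ let $X_e$ be a copy of $X$ with its degrees raised by $r+1+\deg(e)$, and let $V'=\oplus_{e\in B}X_e$. Let $W'$ be $X^\circ$ with its degrees lowered by $r+1$. Choose linear forms $\lambda$ on $X$ and $\mu$ on $X^\circ$, supported in degree $0$, with $\lambda(v_N)=\mu(v_N^\circ)=1$, and define
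\[
\beta(v\otimes w)=\lambda(v)\mu(w)e\qquad(v\in X_e,\ w\in W').
\]
This map has degree $0$, and Proposition~\ref{pr:extension} applies with $s=1$. Let $\frg=\tilde\frk$.

Let $p_0^e\in X_e\subseteq V$ be the copy of $v_0$ and let $q_0=v_0^\circ\in W'\subseteq W$. Put
\[
p_i^e=[u_i,p_{i-1}^e],\qquad q_i=[u_i^\circ,q_{i-1}]\qquad(1\leq i\leq N).
\]
All these elements lie in $\frg[D]$. Since $X_e$ is a $\frk$-module, there is a homomorphism of $\frk$-modules $\Ind_{\frk_-}^\frk X_e\rightarrow X_e$ which is the identity on $X_e$. It is bijective in the lowest degree $r+1+\deg(e)$, which is the degree of $p_N^e$. Hence $p_N^e$ is the copy of $v_N$ in $X_e$. Similarly $q_N=v_N^\circ$. Therefore
\begin{equation}\label{eq:regenerate}
[p_N^e,q_N]=e\qquad\text{for any $e\in B$.}
\end{equation}

We check, for $0\leq k\leq N+1$, that $\cD_k$ contains $B$ and all the $p_i^e$ and $q_i$ with $k\leq i\leq N$. This is clear for $k=0$. If it holds for some $k\leq N$, then $p_i^e,q_i\in\cD_{k+1}$ for $i\geq k+1$ by their definition, and $B\subseteq\cD_{k+1}$ by \eqref{eq:regenerate}. Thus $\cD_{2^r}\ne 0$. The upper bound is Lemma~\ref{le:upper}.
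\end{proof}

\begin{remark}\label{re:barrier}
Let $\frg$ have a special $\bZ_n$-grading, and take $D=n-1$ in the loop algebra $\hat\frg$. Any $c$ with $\lvert c\rvert\leq D$ is a sum $a+b$ with $\lvert a\rvert,\lvert b\rvert\leq D$ and with the class of $a$ modulo $n$ prescribed. So $\cD_k=\oplus_{\lvert i\rvert\leq D}(\frg^{(k)})_iz^i$ for all $k$, and the derived length of $\frg$ is at most $\kappa(n-1)$. This recovers Kreknin's theorem. By Theorem~\ref{th:bounded}, any subexponential bound for $\bZ_n$ must use more about $\hat\frg$ than these degree bounds and the condition $\hat\frg_0=0$.
\end{remark}

\bigskip

\section{Special gradings on simple Lie algebras}\label{se:simple}

\subsection{}\label{ss:embedding} Proposition~\ref{pr:extension} allows us to enlarge ideals at the cost of adding elements of very large degree only.

\begin{lemma}\label{le:enlarge}
Let $\frk$ be a Lie algebra with a special $\bZ$-grading and finite-dimensional components, and let $s,D\geq 1$. Then $\frk$ is a graded subalgebra of a Lie algebra $\tilde\frk$ with the same properties, such that $\tilde\frk_i=\frk_i$ for $\lvert i\rvert<s$ and
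\[
\frk[D]\subseteq[[x,\tilde\frk],\tilde\frk]\qquad\text{for any $x\in\frk\setminus\frk_+$.}
\]
The same holds with $\frk_-$ in place of $\frk_+$.
\end{lemma}
\begin{proof}
Let $V'$ be the graded dual of $U(\frk_-)$, with the action $(x\cdot f)(u)=f(ux)$ and with its degrees raised by $s+D$. Let $W'=\{w_y:y\in\frk[D]\}$ be a copy of $\frk[D]$, with trivial action of $\frk_+$ and with its degrees lowered by $s+D$. Apply Proposition~\ref{pr:extension} to the degree $0$ map $\beta(f\otimes w_y)=f(1)y$.

Let $x=x_-+x_+$, with $x_\pm\in\frk_\pm$ and $x_-\ne 0$. Choose $f\in V'$ with $f(1)=0$ and $f(x_-)=1$. For $y\in\frk[D]$ we have $[f,w_y]=0$ and $[x_+,w_y]=0$, so $[[x_+,f],w_y]=0$. Hence
\[
[[x,f],w_y]=\beta(x_-\cdot f\otimes w_y)=f(x_-)y=y.
\]
The last assertion follows by reversing the grading.
\end{proof}

\begin{theorem}\label{th:simple}
Let $\frk$ be a nonzero Lie algebra with a special $\bZ$-grading and finite-dimensional components, and let $s\geq 1$. Then $\frk$ is a graded subalgebra of a simple Lie algebra $\frg$ with a special $\bZ$-grading and finite-dimensional components, such that $\frg_i=\frk_i$ for $\lvert i\rvert<s$.
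\end{theorem}
\begin{proof}
Put $\frk^0=\frk$. Obtain $\frk^{l+1}$ from $\frk^l$ by Lemma~\ref{le:enlarge}, with both parameters equal to $s+l$, using its two versions alternately. Let $\frg$ be the union of the $\frk^l$'s. Each component stabilizes after finitely many steps, so it is finite-dimensional, and those with $\lvert i\rvert<s$ never change.

Let $x,y\in\frg$ with $x\ne 0$. For large $l$ we have $x\in\frk^l$ and $y\in\frk^l[s+l]$. As $x$ does not lie in both $\frg_+$ and $\frg_-$, one of the next two steps gives $y\in[[x,\frg],\frg]$. So $\frg$ is not abelian and has no proper nonzero ideals, graded or not.
\end{proof}

\smallskip

\subsection{}\label{ss:groups} Our last result combines Theorem~\ref{th:simple} with Kreknin's theorem, and shows that the latter is the only obstruction.

\begin{theorem}\label{th:groups}
Let $\bF$ be algebraically closed of characteristic $0$. For an abelian group $G$ the following conditions are equivalent:
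\begin{enumerate}
\item There is a simple Lie algebra with a special $G$-grading and finite-dimensional homogeneous components.
\item There is a simple Lie superalgebra with a special $G$-grading.
\item $G$ is not isomorphic to a subgroup of $\bQ/\bZ$.
\end{enumerate}
\end{theorem}
\begin{proof}
It is clear that (1) implies (2).

A torsion abelian group with no subgroup $\bZ_p^2$, $p$ prime, has all its finite subgroups cyclic, and so it embeds in $\bQ/\bZ$. Hence (3) implies that $G$ contains $\bZ$ or some $\bZ_p^2$. In the first case apply Theorem~\ref{th:simple} to a one-dimensional algebra in degree $1$. In the second case take $\frsl_p(\bF)$, graded by the matrices $x^ay^b$ with $(a,b)\ne(0,0)$, where $x^p=y^p=1$ and $xy=\epsilon yx$ for a primitive $p$th root of unity $\epsilon$. This gives (1).

Finally, assume that $G\leq\bQ/\bZ$ and that $\frg$ is simple with a special $G$-grading. Any finite set of homogeneous elements generates a subalgebra graded over a finite cyclic group, which is solvable by Corollary~\ref{co:cyclic}. We conclude with the usual argument against simple locally solvable groups. Take homogeneous $x,y$ with $c=[x,y]\ne 0$. Both lie in the ideal of $\frg$ generated by $c$. So there is a subalgebra $\frk$, generated by finitely many homogeneous elements including $x$ and $y$, such that $x$ and $y$ lie in the ideal $I$ of $\frk$ generated by $c$. Then $c\in[I,I]$, so $I=[I,I]\ne 0$. This contradicts the solvability of $\frk$, and hence (2) implies (3).
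\end{proof}

\end{document}
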